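# Functoriality of symplectic Khovanov homology without movie moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldron proved that symplectic Khovanov homology over $\mathbb Z$ is functorial, up to sign, under link cobordisms. We give a short proof. The only holomorphic curves are ordinary Floer strips and triangles. The only cobordism relations to check are exchange and cancellation of critical points. The proof covers all isotopies in $S^3\times[0,1]$.

## 1. Introduction

Let $\mathbf{Cob}$ be the category of oriented links in $S^3$ and smooth cobordisms in $S^3\times[0,1]$, up to isotopy rel boundary. Let $\mathbf{Ab}^\pm$ be the category of finitely generated graded abelian groups and homogeneous homomorphisms up to an overall sign. Write $Kh_{\rm symp}$ for the Seidel–Smith invariant [SS] with integer coefficients.

**Theorem.** *There is a functor $H:\mathbf{Cob}\to\mathbf{Ab}^\pm$ with $H(L)\cong Kh_{\rm symp}(L)$. The birth, death, merge and split of planar circles induce the unit, counit, multiplication and comultiplication of $A=\mathbb Z[x]/(x^2)$. In particular $H$ is non-trivial: it sends the unknotted torus to $\pm2$.*

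### Previous work

The theorem is due to Waldron [W, Theorem 1.1], and his is the only integral proof I know. It uses relative invariants of Morse–Bott–Lefschetz fibrations with non-compact critical loci, two localisation arguments, an $S^1$-equivariant transversality theorem, and the Carter–Saito movie moves. Those moves account for isotopies in $\mathbb R^3\times[0,1]$. Rezazadegan [R] defined elementary cobordism maps using quilts.

Abouzaid and Smith [AS] identified $Kh_{\rm symp}$ with Khovanov homology in characteristic zero; see [AHM] for a recent account. Functoriality of Khovanov homology [J, Kh, BN, MWW] then gives a rational version of the theorem, but not the integral one.

### What is new

1. We treat the Seidel–Smith spaces as open subsets of one fixed symplectic manifold, a product of spheres. When two points collide, the open set becomes a product. The maximum principle then replaces the singular fibrations and the localisation arguments (§2).
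2. We prove algebraically that the stabilisation map is an isomorphism, starting from one clean intersection. This replaces equivariant transversality (§3).
3. We attach to a link a *directed* set of bridge presentations. This gives naturality without Reidemeister or movie moves, and Möbius invariance gives the passage from $\mathbb R^3$ to $S^3$ (§4).

Several ideas are borrowed. The description of the varieties by Hecke modifications is in Kamnitzer [Ka]; see also Boozer [Bo]. Multiplying by an extremal Floer class follows Ozsváth–Szabó [OS]. Comparing maps inside a group of rank one follows [Kh, BN]. No result of [W] is used, and I do not compare my maps with Waldron's.

### Results used

We use the Seidel–Smith construction, recalled in §2.2, and their main theorem:

**(SS)** Up to isomorphism, $Kh_{\rm symp}$ of a braid closure depends only on the oriented link [SS, Theorem 1].

We use three standard facts about closed, simply connected, spin Lagrangians in Stein manifolds with trivial canonical bundle.

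**(F1)** $HF(K,K)\cong H^*(K)$ as a ring, and isotopic Lagrangians are isomorphic objects of the Fukaya category [Se, Ab].

**(F2)** If $S$ is a Lagrangian 2-sphere in a second manifold, product Floer data give $HF(K\times S,K'\times S)\cong HF(K,K')\otimes H^*(S)$, compatibly with composition.

**(F3)** Suppose $K$ and $K'$ meet cleanly in a connected, simply connected manifold $B$. Then $HF(K,K')$ and $HF(K',K)$ are shifts of $H^*(B)$. The product of their lowest generators is $\pm$ the Poincaré dual of $B$ in $H^*(K)$ [P; Ab, Theorem 1.3].

Here a *lowest generator* is a generator of the lowest non-zero graded piece, when that piece is $\mathbb Z$.

Besides transversality, isotopy extension and the description of generic one-parameter families of functions [C], we need one topological result.

**(H)** The braids that preserve the standard trivial tangle of $n$ adjacent arcs are generated by $\sigma_1$, $\sigma_2\sigma_1^2\sigma_2$ and the elements $\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$ [Hi, Bi].

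**Conventions.** Gradings are relative, and maps are homogeneous of any degree. Equations and local systems are understood up to an overall sign. A family of maps between local systems is *flat* if it commutes with transport.

## 2. Floer cohomology in a product of spheres

### 2.1. The spaces

A *configuration* $P$ consists of $2n$ points $p_i$ of the Riemann sphere, no three equal. It is *simple* if the points are distinct. Attach a line $\ell_i=\mathbb Cv_i\subset\mathbb C^2$ to each point. The tuples $\ell$ form $Z=(\mathbb{CP}^1)^{2n}$, which carries the sum $\omega$ of the Fubini–Study forms.

Let $\rho(w)$ range over row vectors of two polynomials of degree less than $n$, and put
$$Y(P)=\{\ell\in Z:\ \rho(p_i)v_i=0\text{ for all }i\ \Longrightarrow\ \rho=0\}.$$
Regarding polynomials as sections of $\mathcal O(n-1)$ shows that $p_i=\infty$ is allowed, and that **Möbius transformations of $P$ do not change $Y(P)$**.

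The complement of $Y(P)$ is the zero set of the determinant $\Delta_P$ with rows $(v_i,p_iv_i,\dots,p_i^{n-1}v_i)$. This is a section of $\mathcal O(1,\dots,1)$ which, up to scale, depends continuously on $P$. It is non-zero: put $n$ of the lines on each coordinate axis, using both axes at each double point. So $\varphi_P=-\log\|\Delta_P\|$ is an exhausting Kähler potential for $\omega$ on $Y(P)$, and $\Delta_P^{-2}$ is a holomorphic volume form.

For $n=1$ we always get $Y_1=\{\ell_1\ne\ell_2\}$, which contains the Lagrangian sphere $S=\{\ell_2=\ell_1^\perp\}$. Adding a double point $q\notin P$ gives
$$Y(P+2q)=Y(P)\times Y_1.\tag{1}$$
Indeed, equal lines at $q$ make two rows proportional, while distinct lines force $\rho$ to be divisible by $w-q$.

Let $\mathcal F(P)$ be the cohomological Fukaya category of closed, simply connected, spin Lagrangians in $Y(P)$. We use compactly supported perturbations of the standard Cauchy–Riemann equation. The scale of $\Delta_P$ is immaterial, since it shifts all phase functions equally. By (F1), an isomorphism between two objects is unique up to sign.

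**Lemma 1.** *Let $C\subset Y(P)$ be compact. For every configuration $Q$ near $P$, the Floer strips and triangles with Lagrangians and perturbations in $C$ are the same in $Y(P)$ and in $Y(Q)$.*

*Proof.* Choose $R$ with $\varphi_P<R$ on $C$. For $Q$ near $P$ we also have $\varphi_Q<R$ on $C$, and
$$\{\varphi_P\le R\}\subset Y(Q),\qquad \{\varphi_Q\le R\}\subset Y(P).$$
By the maximum principle, curves in $Y(P)$ stay in the first set, and curves in $Y(Q)$ stay in the second. ∎

Given a path $P_t$, call a family of objects $K_t\in\mathcal F(P_t)$ a *continuation* if every $t_0$ has a neighbourhood on which $K_t\cong K_{t_0}$ in $\mathcal F(P_t)$. A Lagrangian isotopy with $K_t\subset Y(P_t)$ is an example.

By Lemma 1, whether two fixed Lagrangians are isomorphic is locally independent of $P$. So, just as for analytic continuation, a continuation is determined up to isomorphism by its initial object, and it persists on nearby paths. Its final object is unchanged by homotopies through paths along which it exists.

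### 2.2. Comparison with Seidel and Smith

We recall [SS, §§3–5], writing their block companion matrices as polynomials
$$M(w)=w^n+M_1w^{n-1}+\dots+M_n$$
with $2\times2$ coefficients and $\operatorname{tr}M_1=0$. The fibre over a simple $P\subset\mathbb C$ with sum zero is $\{\det M=\prod(w-p_i)\}$. Their Kähler potential $\psi$ is a sum of functions of the individual entries of the $M_k$. These functions depend only on $k$ and may be taken radial. Rescaled parallel transport moves any closed Lagrangian through a smooth family of Lagrangians in the fibres.

A *matching* $\wp$ is a set of $n$ disjoint arcs with endpoint set $P$. Shrinking the arcs one at a time defines an iterated vanishing cycle $L_\wp\cong(S^2)^n$. Isotopic matchings give Lagrangians related by transport. For the nested matching $\wp$ and an $n$-strand braid $\beta$, the group $Kh_{\rm symp}$ of the closure of $\beta$ is a shift of $HF(L_\wp,(\beta\times1)L_\wp)$.

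Let $\wp^0$ consist of $n$ very short vertical segments bisected by the real axis, with endpoint set $P^0$ of sum zero. By (1), the product $S^n=S\times\dots\times S$ lies in $Y(P^0)$.

**Lemma 2.** *The object $S^n$ continues along every path of simple configurations starting at $P^0$. Two continuations along paths in the Seidel–Smith base with the same endpoint have the same Floer cohomology as the corresponding transports of $L_{\wp^0}$.*

*Proof.* After a family of Möbius transformations, any path lies in $\mathbb C$ and has sum zero.

*The varieties agree.* For $\ell\in Y(P)$, the linear equations $M(p_i)v_i=0$ have a unique monic solution $M$ of degree $n$. It depends continuously on $(P,\ell)$, even at double points. For simple $P$ its determinant is $\prod(w-p_i)$.

Conversely, given such an $M$, put $\ell_i=\ker M(p_i)$. If $\rho(p_i)v_i=0$ for all $i$, then $\rho M^{-1}$ has no poles and vanishes at infinity, so $\rho=0$. Thus $Y(P)$ is the Seidel–Smith fibre.

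*The Lagrangians agree.* Apply the antiholomorphic involution
$$\iota\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}\bar d&-\bar c\\-\bar b&\bar a\end{pmatrix}$$
to the coefficients of $M$. It preserves $\psi$, and it replaces the line at $\bar p$ by the orthogonal complement of the line at $p$. Its fixed set in $Y(P^0)$ is therefore $S^n$.

All paths used to construct $L_{\wp^0}$ can be taken through conjugation-invariant configurations, so transport along them commutes with $\iota$. Shrink one segment to a real point $q$. By induction, the Lagrangian in the critical locus is the fixed set $(w-q)S^{n-1}$. The fixed sets $S^n$ of the nearby fibres are preserved by transport, and they converge to $(w-q)S^{n-1}$ by continuity of $M$. So the vanishing cycle contains $S^n$. Both are closed connected manifolds of the same dimension, so $L_{\wp^0}=S^n$.

*Changing the form.* Choose $R$ so that $\varphi_P<R$ on all the transported Lagrangians. Let $\chi$ be a cutoff equal to $1$ below $R+1$ and to $0$ above $R+2$. Let $g$ be convex, zero below $R$, and of slope $1$ above $R+1$. For large $\kappa$, the function
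$$\psi'_P=\chi(\varphi_P)\psi+\kappa\, g(\varphi_P)$$
is strictly plurisubharmonic for all $P$ on the paths. It equals $\psi$ on $\{\varphi_P\le R\}$, so by the maximum principle it gives the same Floer cohomology.

The difference $\psi'_P/\kappa-\varphi_P$ is constant outside a compact set. Moser's argument therefore gives compactly supported diffeomorphisms, smooth in $P$, that take the form of $\psi'_P/\kappa$ to $\omega$. At $P^0$ the diffeomorphism commutes with $\iota$, so it preserves $S^n$. These diffeomorphisms turn the Seidel–Smith families into the required continuations. ∎

### 2.3. Trivial tangles

Pushing a matching into the ball gives a *trivial tangle*, considered up to isotopy rel endpoints. Moving the endpoints drags the tangle along.

Every trivial tangle $a$ is produced by opening $n$ double points into tiny arcs and then following a path of simple configurations. Let $K_a$ be the continuation of $S^n$ along such a path.

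This object exists and is well defined. By (1), $S^n\subset Y(P)$ near every configuration in which all pairs but at most one are double points. So we may start the path at $P^0$, and Lemma 2 applies. Two paths producing $a$ differ by a product of the generators (H). These twist one pair, move one pair around a point of another, or exchange two pairs. Each can be performed with all pairs but at most one tiny, so $S^n$ stays fixed along it.

For trivial tangles $a,b$ on $P$, put
$$\operatorname{Hom}(a,b)=HF(K_a,K_b).$$
By Lemma 1, these groups form a local system as $(P,a,b)$ varies on the sphere, and composition is flat.

For an arc $\delta$ disjoint from $P$, let $\cup_\delta a$ be $a$ together with a copy of $\delta$ pushed just inside the ball.

**Proposition 3.** *There are flat isomorphisms*
$$\operatorname{Hom}(\cup_\delta a,\cup_\delta b)\cong\operatorname{Hom}(a,b)\otimes A,$$
*compatible with composition. Here $A=H^*(S)$, with $x$ defined up to sign. For disjoint arcs, the order in which these isomorphisms are applied does not matter.*

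*Proof.* Shrink $\delta$ towards a point $q$. Choose a path $P_t$ producing $a$, with continuation $K_t$, and a path $q_t\notin P_t$ ending at $q$. By (1) and (F2), $K_t\times S$ is a continuation along $P_t+2q_t$. It persists when $q_t$ is opened into a tiny arc. Hence $K_{\cup_\delta a}\cong K_a\times S$.

By Lemma 1 we may now compute in $Y(P+2q)$, where (F2) gives the isomorphism. It is locally constant in $(P,q)$, even when $P$ has double points. To see this, repeat the proof of Lemma 1 with the maximum principle applied in each factor. This covers product Floer data and their interpolations with compactly supported data.

It follows that, for two arcs, either order gives the Künneth isomorphism of $Y(P+2q+2q')=Y(P)\times Y_1\times Y_1$. ∎

Write
$$\cup_\delta(y)=y\otimes1,\qquad \cap_\delta(y_0\otimes1+y_1\otimes x)=y_1.$$
Then $\cup_\delta$ preserves composition and lowest generators, and $\cap_\delta(f\circ\cup_\delta y)=\cap_\delta(f)\circ y$. Operations at disjoint arcs commute. A matching for $a$ identifies $\operatorname{Hom}(a,a)$ with $A^{\otimes n}$, with one class $x_\alpha$ for each arc $\alpha$.

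Call $(a,b)$ a *saddle pair* if the two tangles have matchings which agree away from a square and consist there of its two pairs of opposite sides.

**Lemma 4.** *For a saddle pair, there are lowest generators $\theta\in\operatorname{Hom}(a,b)$ and $\bar\theta\in\operatorname{Hom}(b,a)$. If $\alpha,\delta$ are the sides belonging to $b$, then*
$$\theta\bar\theta=x_\alpha+x_\delta$$
*for suitable signs of the two classes.*

*Proof.* Proposition 3 removes the common arcs. By flatness, we may take the square to be the upper half-plane, with real corners $p_1<p_2<p_3<p_4$. Writing $[ij]=\det(v_i,v_j)$, we have
$$\Delta_P=(p_4-p_1)(p_3-p_2)[12][34]-(p_2-p_1)(p_4-p_3)[14][23].$$
On $K=\{\ell_2=\ell_1^\perp,\ \ell_4=\ell_3^\perp\}$, choose unit vectors with $[12]=[34]=1$. Then $[14][23]=-|\langle v_1,v_3\rangle|^2$. So $K$ stays in $Y(P)$ while the sides $p_1p_2$ and $p_3p_4$ shrink to points, and it represents that matching.

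By Möbius invariance, $K'=\{\ell_3=\ell_2^\perp,\ \ell_1=\ell_4^\perp\}$ represents the other matching. The two meet cleanly in the diagonal $\ell_1=\ell_3$ of $K=S^2\times S^2$.

Now apply (F3). The diagonal is dual to the sum of the two factor classes. These are $\pm x_\alpha$ and $\pm x_\delta$, the only primitive classes of degree two and square zero. ∎

## 3. Stabilisation

A pair $(a,b)$ presents a link, with $a$ in the lower ball and the reflection of $b$ in the upper ball. We orient $S^3$ so that $(\wp,(\beta\times1)\wp)$ presents the closure of $\beta$.

Let $\gamma$ be an arc starting at $p\in P$ and otherwise disjoint from $P$. Divide it into an initial part $\varepsilon$ and a final part $\delta$. Dragging $p$ to the far end of $\gamma$ takes a tangle $a$ to $a^\gamma$, and a morphism $y$ to $y^\gamma$. Put $a^+=\cup_\varepsilon a^\gamma$.

The pair $(a^+,\cup_\delta b)$ is a *stabilisation* of $(a,b)$, and it presents the same link. The pair $(a^+,\cup_\delta a)$ is a saddle pair with adjacent sides $\varepsilon,\delta$, and every saddle pair arises in this way. Call its lowest generators $\theta_a,\bar\theta_a$.

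Define $s,s':\operatorname{Hom}(a,b)\to\operatorname{Hom}(a^+,\cup_\delta b)$, and a map $r$ in the opposite direction, by
$$s(y)=\cup_\delta(y)\,\theta_a,\qquad s'(y)=\theta_b\,\cup_\varepsilon(y^\gamma),\qquad r(f)=\cap_\delta(f\,\bar\theta_a).$$

**Proposition 5.** *The maps $s$ and $r$ are inverse isomorphisms, and $\operatorname{Hom}(a,b)$ is isomorphic to $Kh_{\rm symp}$ of the presented link. If $(a,b)$ is itself a saddle pair, with lowest generator $\theta$, then*
$$s(\theta)=s'(\theta).\tag{2}$$

*Proof.* **Step 1: $s$ and $s'$ are split injective.** By Lemma 4,
$$rs(y)=\cap_\delta\big((y\otimes1)(x_\alpha+x_\delta)\big)=y.$$
Symmetrically, $\cap_\varepsilon(\bar\theta_b\,s'(y))=y^\gamma$.

**Step 2: braided pairs.** Call $(a,b)$ *braided* if the boundary of some disc $N$ crosses each arc exactly once, for suitable matchings of $a$ and $b$. Orient the link so that the arcs of $b$ leave $N$.

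Such a pair is isotopic to $(\wp,(\beta_1\times\beta_2)\wp)$, with $\wp$ nested. Sliding $\beta_2$ around the nested arcs puts it in the form $(\wp,(\beta\times1)\wp)$. By Lemma 2, its group is $Kh_{\rm symp}$ of its link.

Every pair stabilises to a braided one, compatibly with any given orientation. This is Morton's threading [M]. Choose transverse matchings and a generic disc $N$ meeting each arc of $b$ in an initial segment. Wherever an arc of $a$ leaves $N$, turn a short piece of it into a new arc of $b$. This is a stabilisation, with $\gamma$ running along that arc of $a$ from either end. Afterwards each arc crosses $\partial N$ once.

**Step 3: stabilisations of braided pairs.** Suppose $(a,b)$ is obtained from a braided pair by zero or more stabilisations. Stabilise $(a^+,\cup_\delta b)$ until it is braided again. We get split injections
$$Kh_{\rm symp}(L)\to\operatorname{Hom}(a,b)\xrightarrow{\ s\text{ or }s'\ }\operatorname{Hom}(a^+,\cup_\delta b)\to Kh_{\rm symp}(L).$$
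The two ends are isomorphic by (SS). A split injection between isomorphic finitely generated abelian groups is onto. So $s$ and $s'$ are isomorphisms.

This applies to saddle pairs, because any pair of equal tangles is braided. Both sides of (2) are then lowest generators of the same group, which proves (2).

**Step 4: the general case.** Consider stabilisations along two disjoint arcs, labelled $1$ and $2$. Applying (2) to $\bar\theta_1$ gives
$$r_1s_2(f)=\cap_1\big(\cup_2(f)\,s_2'(\bar\theta_1)\big)=\cap_1\big(\cup_2(f\bar\theta_1)\,\cup_1(\theta_2)\big)=s_2r_1(f).$$
Now let $(a,b)$ be arbitrary, and shrink $\gamma$ towards $p$. The threading of Step 2 can be done along arcs disjoint from $\gamma$, by always starting from an end other than $p$.

By the displayed identity, threading injects $\ker r$ into the corresponding kernel for a braided pair. That kernel is zero by Step 3. So $r$ is injective, and hence inverse to $s$. Step 2 now identifies $\operatorname{Hom}(a,b)$ with $Kh_{\rm symp}$. ∎

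## 4. A local system on the space of links

Write $\mathbb R^3=\mathbb C\times\mathbb R$, with projection $\pi$ to $\mathbb C$ and height $z$. A point of a link $L\subset\mathbb R^3$ is *visible* if its tangent is not vertical and no point of $L$ lies directly above it. This is an open condition.

Let $X$ be a finite set of visible points, and cut $L$ at $X$. A smooth function $h$ on the pieces is a *height function* if:

- $h(u)>h(v)$ whenever $u$ lies directly above $v$;
- $dh/dz>0$ at vertical tangents.

These conditions ensure that replacing $z$ linearly by $h$ is an isotopy of the pieces. We may raise $h$ freely on visible points.

Call $X$ *sufficient* if there is a height function whose only critical points are non-degenerate minima. This condition is open in $(L,X)$, and it survives adding visible points. So the sufficient sets of a link, if there are any, form a directed set.

Around each point of a sufficient set $X$, choose a short visible arc, its *overpass*. The projected overpasses form a matching $b_X$. Delete the overpasses and join the resulting ends vertically to a high horizontal plane. This gives a tangle $a_X$ below the plane. The pair $(a_X,b_X)$ presents $L$, and the choices made form a contractible space.

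**Lemma 6.** *The tangle $a_X$ is trivial. Adding a visible point $u$ to $X$ is a stabilisation, with $\delta$ the projected overpass at $u$.*

*Proof.* Replace $z$ by $h$. The vertical rays above visible points remain unobstructed during this isotopy. Each component of $a_X$ now has one minimum and no maximum. Pull the minima down to a common level, along generic descending paths. Above that level the tangle is a braid, so it is trivial.

Move $u$ slightly so that it is not a minimum, and pull the minima below it, avoiding its vertical ray. Above $u$, the tangle and this ray together form a braid. Undo the braid by lowering the top plane to just above $u$. Lifting the overpass at $u$ now cuts a tiny arc $\varepsilon$, adjacent to $\delta$, off the end of a strand. This is the definition of a stabilisation. ∎

Put $H(L,X)=\operatorname{Hom}(a_X,b_X)$. For $X\subset X'$, add the points one at a time and compose the isomorphisms $s$. The result is
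$$H(L,X)\to H(L,X'),\qquad y\mapsto\cup(y)\,\eta,\tag{3}$$
where $\cup$ adds all the new arcs.

The class $\eta\in\operatorname{Hom}(a_{X'},\cup a_X)$ is the image of $1\in\operatorname{Hom}(a_X,a_X)$ under stabilisation isomorphisms. So it is a lowest generator, and **(3) does not depend on the order in which points are added**. The groups $H(L,X)$ are therefore canonically identified. Call their common value $H(L)$.

**Proposition 7.** *These groups extend to a local system on the space of all links in $S^3$.*

*Proof.* *Links with a sufficient set.* Move $X$ along with $L$, and use transport in $\operatorname{Hom}(a_X,b_X)$. To compare two choices near a given link, take a third sufficient set disjoint from both. The maps (3) into the unions are flat, so all choices give the same transport.

*All links in $\mathbb R^3$.* If visible points are dense in $L$, then $L$ has a sufficient set. Indeed, $z+\lambda\circ\pi$ is Morse for generic linear $\lambda:\mathbb C\to\mathbb R$. Its critical points have non-vertical tangents, so each moves submersively with $\lambda$. We may therefore make them all visible. Cut at the maxima, and raise the function slightly there to remove those critical points.

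Fix a countable dense set of points on the underlying 1-manifold. For any three of them, the condition that all three are invisible has codimension at least three. Each needs a vertical tangent or a point above it, and these conditions are independent because the relation "above" has no cycles. By multijet transversality, each link in a generic family with at most two parameters has at most two invisible points in the countable set.

Thus paths and homotopies can be perturbed, rel boundary, into the open set of links with a sufficient set. So the local system extends to all links in $\mathbb R^3$.

*Links in $S^3$.* Links through $\infty$ have codimension two. We must show that the monodromy is trivial when a strand circles $\infty$. This is the sweep-around loop of [MWW]. A fixed generic tangle $T$, with two ends on the $z$-axis, is closed up by a large C-shaped arc in the vertical half-plane at angle $\phi$, and $\phi$ makes a full turn.

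Let $X$ be the set of maxima of $T$. Let $X'$ be a nearby set on $T$ such that $\pi X$ and $\pi X'$ have no argument in common. On the closing arc take one long overpass, containing its maximum and projecting to the segment $[R^{-1}e^{i\phi},Re^{i\phi}]$, with $R$ large.

This overpass and those at $X$ define a lower tangle as before. As upper tangle take the segment, with $\cup_\delta$ applied for each point of $X$. This pair makes sense for every $\phi$, even when the long overpass hides a point of $X$. Call its group $G_\phi(X)$.

The loop of endpoint configurations is contractible on the sphere: shrink the inner circle to $0$ and the outer circle to $\infty$. So $G_\phi(X)$ has trivial monodromy.

The proof of Lemma 6 involves only the lower tangle, so (3) gives flat isomorphisms
$$G_\phi(X)\to G_\phi(X\cup X')\leftarrow G_\phi(X').$$
For each $\phi$, at least one of $X,X'$ is entirely visible. Shrinking the long overpass identifies the corresponding group with $H(L_\phi)$. When both sets are visible, the identifications agree by the definition of $H$. So $H(L_\phi)$ has trivial monodromy too. ∎

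By Proposition 5, $H(L)\cong Kh_{\rm symp}(L)$. We use this to fix the absolute grading of $H(L)$.

## 5. Cobordisms

Let $\Sigma\subset S^3\times[0,1]$ be a cobordism. We assume it is oriented until §5.4. If the time function has no critical points, then $\Sigma$ is a path of links, and its map is transport.

Near a critical point $c$, the surface projects diffeomorphically to an oriented disc $D\subset S^3$, in which its slices are level curves. Let $L_0$ be the critical slice, and $L_-,L_+$ the slices just before and after it. Call $c$ *exposed* if:

- $L_0\subset\mathbb R^3$, and $D$ is horizontal and faces up;
- no point of $L_0$ lies directly above $c$;
- $L_0$ has a sufficient set $X$.

For a critical slice, "sufficient" means that the piece containing $c$ is a tree whose other points are all visible, and that the remaining pieces have a height function as before. For non-degenerate $c$, this tree is a point or a cross. By the proof of Proposition 7, the third condition can be achieved by a small perturbation away from $c$, also in one-parameter families.

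### 5.1. One critical point

Suppose $c$ is non-degenerate and exposed. Then $X$ is sufficient for $L_\pm$, after adding one point on the small circle in a birth or death. Indeed, the pieces near $c$ are visible, so $h$ can be taken large and monotone on them. These pieces can be lifted to just below the top plane.

For a birth or death, the small circle applies $\cup_\delta$ to both tangles. For a saddle, the upper tangles agree, and the lower tangles form a saddle pair $(a_+,a_-)$ whose square is a thin neighbourhood of the projected cross. Define $H(L_-)\to H(L_+)$ by
$$\text{birth: }\ y\mapsto\cup_\delta y,\qquad \text{death: }\ y\mapsto\cap_\delta y,\qquad \text{saddle: }\ y\mapsto y\theta.\tag{4}$$

These maps commute with adding a point $u$ to $X$. For births and deaths this follows from Proposition 3.

For a saddle, adding $u$ stabilises $a_+$ and $a_-$ along the same arc $\gamma$. If $u$ is on the cross, $\gamma$ runs inward along its arm. Otherwise apply Lemma 6 to the common arcs, and isotope $\gamma$ off the square. Writing $\delta$ for the new arc, the two composites are $\cup_\delta(y)\,s(\theta)$ and $\cup_\delta(y)\,s'(\theta)$. They agree by (2).

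So (4) is independent of $X$, and it is flat in exposed families. Composing with transport on either side gives the map of an exposed cobordism with one critical point.

**Lemma 8.** *Consider cobordisms with exactly one critical point, which is non-degenerate, and allow their ends to move. Each can be deformed to an exposed one. Every path with exposed endpoints is homotopic, rel endpoints, to an exposed path.*

*Proof.* Attach an arc to $D$ at $c$, leaving on the positive side and otherwise missing $D$ and $L_0$. Along a path, we can choose these arcs continuously so that at the endpoints they are the vertical rays to $\infty$: keep them short in between.

By shrinking, the space of oriented discs in $S^3$ with such an arc attached is weakly equivalent to the unit tangent bundle $S^3\times S^2$. This is connected and simply connected. So the disc and arc, or the path of them, can be deformed into the connected subspace of upward-facing horizontal discs with vertical rays. Extend this deformation to ambient isotopies of $S^3$, and apply them to the cobordisms. Finally, perturb away from $c$. ∎

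Hence (4) extends uniquely to a flat assignment on all cobordisms with one non-degenerate critical point.

### 5.2. Invariance

If the time function is Morse with distinct critical values, cut $\Sigma$ between them and compose the maps. By flatness, the result is independent of the cuts and invariant under isotopy through such cobordisms.

A generic isotopy has only two other kinds of event [C]. At either one, an ambient isotopy makes the critical points involved exposed: pull their small discs to the top and turn them face up. By flatness it suffices to check this position.

**Exchange of two critical values.** Choose a sufficient set for the common critical slice, with the two critical points in different pieces. If one is a birth or death, the maps commute by Proposition 3. For two saddles, write the second saddle pair in the form $(a^+,\cup_\delta a)$. If $\theta$ is the class of the first saddle, the two composites are $y\mapsto y\,s(\theta)$ and $y\mapsto y\,s'(\theta)$. They agree by (2).

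**Cancellation.** In suitable coordinates on $D$, the time function is $\xi^3-\tau\xi\pm\zeta^2$, with $\tau$ the isotopy parameter. Choose a sufficient set $X$ for the critical slice at $\tau=0$. For $\tau<0$ there are no critical points, and the map is transport of $H(L,X)$.

For $\tau>0$ and the plus sign, a circle is born and merges with a visible arc. Mark a point $u$ on the far side of the circle. The composite is
$$y\mapsto\cup_\delta(y)\,\theta=s(y),$$
which is our identification of $H(L,X)$ with $H(L,X\cup\{u\})$.

For the minus sign, a circle splits off and dies. The composite is
$$f\mapsto\cap_\delta(f\bar\theta)=r(f),$$
which is the inverse identification by Proposition 5. In both cases the map agrees with the one for $\tau<0$.

So the map depends only on the isotopy class of $\Sigma$. It respects identities and composition by construction.

### 5.3. Non-triviality

A planar circle with one marked point has group $A$. By (4), its birth and death are the unit and counit. Two such circles have group $A\otimes A$, with classes $x_1,x_2$. Identify the group of the merged circle with $A$ using $s$ and $r$. By Lemma 4, the merge and split are
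$$f\mapsto r(f\theta)=\cap_2\big(f\,(x_1+x_2)\big),\qquad y\mapsto s(y)\bar\theta=(y\otimes1)(x_1+x_2).$$
These are the multiplication and comultiplication of $A$. The unknotted torus gives $1\mapsto1\mapsto x_1+x_2\mapsto2x\mapsto2$. This proves the theorem for oriented cobordisms.

### 5.4. Unoriented cobordisms

The theorem also holds if $\mathbf{Cob}$ is allowed to contain unoriented surfaces. Above we used only an orientation near each critical point, chosen coherently for a cancelling pair. We check that these choices do not matter.

For a birth or death, we must turn the small circle over. Perturb it to a scaled copy of $(\cos t,\sin t,\epsilon\sin2t)$. Rotate it by a half-turn about the first axis, so that the marked point $t=\pi/2$ passes over the top. This point stays visible, and $\sin t$ is a height function on the circle throughout. The pair is always $(\cup_\delta a_X,\cup_\delta b_X)$. By the flatness in Proposition 3, the maps are unchanged.

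For a saddle, we use a trick similar to Waldron's proof of his switching move. Write the time function as $g(\xi)+\zeta^2$, where $g$ has one maximum. Deform $g$ to have two maxima and a minimum, and orient the two saddles oppositely. Since the orientation at the birth is immaterial, we can cancel the birth against either saddle. This leaves the original saddle with either orientation, so the two maps agree. ∎
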